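\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An elementary treatment of weakly non-radiative radial solutions to 3D energy subcritical wave equations\footnote{MSC classes: 35L05, 35L71.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the equation $\partial_t^2u-\Delta u=\pm|u|^{p-1}u$ in $\Rm^3$, with $3<p<5$. Shen proved that a radial solution whose energy in $\{|x|>|t|+R\}$ vanishes as $t\to\pm\infty$ is stationary in this region, provided that its data belong to the critical Sobolev space. He also showed by an example that this can fail without the Sobolev assumption. We give short, self-contained proofs of both theorems. For the first, we pick a stationary solution that agrees with the given solution at a single point, and show that their difference vanishes by one weighted supremum estimate and Gronwall's inequality. No Strichartz estimates or iterations of decay rates are needed. For the second, we obtain a self-similar profile by minimization.
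\end{abstract}

\section{Introduction and Main Results}

\subsection{Background and topics}

The channel of energy method of Duyckaerts--Kenig--Merle \cite{tkm1,se} depends on knowing which waves leave no energy outside a light cone. For radial free waves in $\Rm^3$, these are the multiples of $1/|x|$.

\paragraph{Energy critical equation} For the focusing quintic equation in $\Rm^3$, the radial waves with this property are stationary outside a cone \cite{se}. Duyckaerts--Roy \cite{dr} extended the argument to systems. Collot--Duyckaerts--Kenig--Merle \cite{cdkm} classified the small radial non-radiative solutions of energy critical equations in many dimensions, and C\^ote--Laurent \cite{cl} described the set of small non-radiative solutions as a manifold.

\paragraph{Energy subcritical equation} We are concerned with the problem
\[
 \partial_t^2u-\Delta u=F(u):=\zeta|u|^{p-1}u,\qquad (u,u_t)|_{t=0}=(u_0,u_1),\qquad (CP1)
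\]
where $x\in\Rm^3$, $3<p<5$, and $\zeta=1$ (focusing) or $\zeta=-1$ (defocusing). Throughout we write
\[
 \beta=\frac{2}{p-1},\qquad \alpha=1-\beta=\frac{p-3}{p-1}\in\Big(0,\frac12\Big),\qquad s_p=\frac12+\alpha .
\]
Channels of energy were applied to (CP1) by Shen \cite{shen2}, and by Duyckaerts--Yang \cite{dy} for data in a scale-invariant subspace of $\dot H^{s_p}\times\dot H^{s_p-1}$. The two theorems below are due to Shen \cite{shen}.

\paragraph{Topics of this work} Our contribution is a simpler proof. The classification in \cite{shen} starts from the small data theory in $\dot H^{s_p}\times\dot H^{s_p-1}$. A dyadic induction, applied repeatedly, then improves the decay of $u$ until $\lim_{r\to\infty}ru$ can be shown to exist. A second induction identifies $u$, for large $r$, with the stationary solution having the same limit. Finally, an $L^2$ argument on thin strips carries the identity inward.

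We never need the limit of $ru$. D'Alembert's formula gives $ru=o(r^\alpha)$ directly. We then select the stationary solution by its value at one large radius. The difference of the two solutions sees a potential of size $\eta r^{-2}$ with $\eta$ small, and a single estimate forces it to vanish for large $r$. Gronwall's inequality in the variable $r$ covers the rest of the region.

\paragraph{Sources of the ideas} The self-similar ansatz, the identity along characteristics in Lemma \ref{characteristics}, and the final step of Lemma \ref{decay} come from \cite{shen}. We reprove what we use. Labelling a non-radiative solution by its data at a finite radius is the point of view of \cite{cdkm}, where it is implemented with energy and Strichartz norms for energy critical equations. Weighted supremum estimates for three-dimensional waves go back to John \cite{john}. The use of $r$ as the evolution variable, the direct method in Appendix A, and the Pohozaev identity in Appendix B are classical. For earlier work on self-similar waves, see Kavian--Weissler \cite{kw} and Krieger--Schlag \cite{ks}.

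\subsection{Exterior and non-radiative solutions}

We keep the definitions of \cite{shen}. For $R\ge0$, let $\mathcal H_R$ and $\mathcal H_R^{s_p}$ consist of the restrictions to $\{|x|>R\}$ of the elements of $\dot H^1\times L^2$ and of $(\dot H^1\cap\dot H^{s_p})\times(L^2\cap\dot H^{s_p-1})$, respectively. Let $\chi_R$ be the indicator function of $\{|x|>|t|+R\}$. Extend the data to $\Rm^3$ within the relevant space, and let $u_L$ be the corresponding free wave. By finite speed of propagation, the choice of extension has no effect in $\{|x|>|t|+R\}$.

\begin{definition}
A function $u$ on $\{|x|>|t|+R\}$ is an exterior solution to (CP1) with data $(u_0,u_1)\in\mathcal H_R$ if $\chi_Ru\in L^{2p/(p-3)}_{loc}(\Rm;L^{2p}(\Rm^3))$ and
\begin{equation}\label{duhamel}
 u=u_L+\int_0^t\frac{\sin((t-\tau)\sqrt{-\Delta})}{\sqrt{-\Delta}}\,\chi_RF(u)\,d\tau,\qquad |x|>|t|+R.
\end{equation}
It is $R$-weakly non-radiative if moreover
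\[
 \lim_{t\to\pm\infty}\int_{|x|>|t|+R}\big(|\nabla u|^2+|u_t|^2\big)\,dx=0.
\]
When $R=0$ we simply call it non-radiative.
\end{definition}

\subsection{Main results}

\paragraph{Examples of weakly non-radiative solutions} The first theorem provides a non-stationary example.

\begin{theorem}[Shen \cite{shen}]\label{main 1}
In the defocusing case, (CP1) has a radial $C^2$ solution in $\{|x|>|t|\}$ which has nonzero data of the form $(0,u_1)$ and is $R$-weakly non-radiative for every $R>0$.
\end{theorem}

\paragraph{Stationary solutions} The function $z(|x|)/|x|$ is a stationary solution exactly when
\begin{equation}\label{z ode}
 z''=-\zeta r^{1-p}|z|^{p-1}z.
\end{equation}
The following facts, known from \cite{shen2,shen}, are proved in Appendix B. The sign $\pm$ is that of $\zeta$.

\begin{proposition}\label{stationary}
Equation \eqref{z ode} has a unique maximal solution $z$ with $z(+\infty)=1$. It is smooth and positive on its interval of existence $(R_\pm,\infty)$, and $z=1+O(r^{3-p})$, $z'=O(r^{2-p})$ at infinity. In addition:
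\begin{itemize}
 \item[(a)] if $\zeta=1$, then $R_+=0$ and $z(|x|)/|x|\notin L^6(\Rm^3)$;
 \item[(b)] if $\zeta=-1$, then $R_->0$ and $z(r)\to+\infty$ as $r\downarrow R_-$.
\end{itemize}
\end{proposition}

Rescaling gives the stationary solutions
\[
 U_C^\pm(x)=\frac{W_C(|x|)}{|x|},\qquad W_C(r)=C\,z\big(r/|C|^{1/\alpha}\big),\qquad r>R_C:=|C|^{1/\alpha}R_\pm,
\]
for $C\in\Rm$, with the convention $W_0=0$. These are the solutions $U_C^\pm$ of \cite{shen}.

\paragraph{Weakly non-radiative solutions in $\dot H^{s_p}\times\dot H^{s_p-1}$} The main theorem says that there are no others in the critical space.

\begin{theorem}[Shen \cite{shen}]\label{main 2}
Let $R>0$, and let $u$ be a radial $R$-weakly non-radiative solution to (CP1) with data in $\mathcal H_R^{s_p}$. Then, for some $C\in\Rm$, we have $u(x,t)=U_C^\pm(x)$ whenever $|x|>|t|+R$. If $\zeta=-1$, then $|C|<(R/R_-)^{\frac{p-3}{p-1}}$.
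\end{theorem}

\begin{corollary}[Shen \cite{shen}]
A radial non-radiative solution with data in $(\dot H^1\cap\dot H^{s_p})\times(L^2\cap\dot H^{s_p-1})$ vanishes in $\{|x|>|t|\}$.
\end{corollary}

Indeed, Theorem \ref{main 2} then applies for every $R>0$, always with the same constant $C=\lim_{r\to\infty}ru_0(r)$. If $\zeta=-1$, the bound on $|C|$ gives $C=0$. If $\zeta=1$, then $U_C^+=u_0\in\dot H^1\subset L^6$, and Proposition \ref{stationary}(a) gives $C=0$.

\section{Preliminary Results}

\subsection{Reduction to one dimension}

Let $R>0$, and let $u$ be a radial $R$-weakly non-radiative solution. By averaging over rotations, we may take the extension of its data to be radial. Put
\[
 \Omega=\{(r,t):r>|t|+R\},\qquad w=ru,\qquad w_L=ru_L,\qquad G=\zeta r^{1-p}|w|^{p-1}w .
\]
Since $\chi_RF(u)\in L^1_{loc}(\Rm;L^2)$, the right side of \eqref{duhamel} and its time derivative form a continuous curve in $\dot H^1\times L^2$. For radial $\phi\in\dot H^1$ and $a>0$, the Cauchy--Schwarz inequality and an integration by parts give
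\[
 a\phi(a)^2\le\int_a^\infty r^2\phi_r^2\,dr,\qquad
 \int_a^\infty|(r\phi)_r|^2\,dr=\int_a^\infty r^2\phi_r^2\,dr-a\phi(a)^2 .
\]
Hence $w$ is continuous on $\overline\Omega$, and
\begin{equation}\label{energy}
 e(t):=\int_{|t|+R}^\infty(w_r^2+w_t^2)\,dr\quad\text{is bounded and tends to $0$ as $t\to\pm\infty$.}
\end{equation}
For radial functions, \eqref{duhamel} is d'Alembert's formula for the equation $w_{tt}-w_{rr}=G$:
\begin{equation}\label{dalembert}
 w(r,t)=w_L(r,t)+\frac12\iint_{T(r,t)}G(\rho,\tau)\,d\rho\,d\tau,\qquad (r,t)\in\overline\Omega .
\end{equation}
Here $T(r,t)\subset\overline\Omega$ is the triangle with vertices $(r,t)$ and $(r\pm t,0)$.

\subsection{Free waves in the critical Sobolev space}

\begin{lemma}\label{linear}
If $(u_0,u_1)\in\dot H^{s_p}\times\dot H^{s_p-1}$ is radial, then $\sup_{t\in\Rm}|w_L(r,t)|=o(r^\alpha)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
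Radial Fourier inversion gives, with an absolute constant $c$,
\[
 w_L(r,t)=c\int_0^\infty\sin(r\xi)\big[\xi\cos(t\xi)\hat u_0(\xi)+\sin(t\xi)\hat u_1(\xi)\big]\,d\xi .
\]
By assumption, $g=\xi^{s_p}(\xi|\hat u_0|+|\hat u_1|)$ belongs to $L^2(0,\infty)$. Split the integral at $\xi=\lambda$ and apply the Cauchy--Schwarz inequality. Since $\int_0^\infty\sin^2(r\xi)\,\xi^{-1-2\alpha}d\xi\lesssim r^{2\alpha}$, we get
\[
 |w_L(r,t)|\lesssim\int_0^\infty|\sin(r\xi)|\,\xi^{-\frac12-\alpha}g\,d\xi\lesssim r^\alpha\|g\|_{L^2(0,\lambda)}+\lambda^{-\alpha}\|g\|_{L^2}.
\]
Divide by $r^\alpha$, let $r\to\infty$, and then let $\lambda\to0$.
\end{proof}

\section{Examples of weakly non-radiative solutions}

This section contains the proof of Theorem \ref{main 1}.

\paragraph{Reduction to ODE} Substituting $u=r^{-\beta}f(t/r)$ into the defocusing equation, we find that $u$ is a solution in $\{r>|t|\}$ if
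\begin{equation}\label{f ode}
 (1-y^2)f''-2\beta yf'+\beta(1-\beta)f+|f|^{p-1}f=0,\qquad -1<y<1.
\end{equation}
The next statement is proved in Appendix A.

\begin{proposition}\label{profile}
Equation \eqref{f ode} has an odd solution $f\in C^2(-1,1)$ such that $f$ and $f'$ are bounded and $f'(0)\ne0$.
\end{proposition}

\paragraph{Weakly non-radiative solutions} With this profile, $u$ has data $(0,f'(0)r^{-\beta-1})$ and satisfies $|u|\lesssim r^{-\beta}$ and $|u_r|+|u_t|\lesssim r^{-\beta-1}$. Fix $R>0$. As $\beta>1/2$, the data belong to $\mathcal H_R$ and
\[
 \int_{|x|>|t|+R}\big(|\nabla u|^2+|u_t|^2\big)\,dx\lesssim(|t|+R)^{1-2\beta}\to0,\qquad t\to\pm\infty .
\]
As $2p\beta>3$, we also have $\chi_Ru\in L^\infty(\Rm;L^{2p})$. Being a classical solution, $u$ satisfies \eqref{dalembert}, and hence \eqref{duhamel}. This proves Theorem \ref{main 1}. \qed

\section{Weakly non-radiative solutions in $\dot H^{s_p}\times\dot H^{s_p-1}$}

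In this section $u$ is as in Theorem \ref{main 2}, and we use the notation of Section 2.

\subsection{Asymptotic behaviour of non-radiative solutions}

\begin{lemma}\label{decay}
We have $\sup_{|t|<r-R}|w(r,t)|=o(r^\alpha)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\eps>0$ be so small that $(2\eps)^p<\alpha\eps$. By Lemma \ref{linear} there is $R_1>R$ such that $|w_L|\le\eps r^\alpha$ for $r\ge R_1$. For $b\ge R_1$ define
\[
 D_b=\{(r,t):R_1+|t|\le r\le b-|t|\},\qquad \mu(b)=\max_{D_b}\,r^{-\alpha}|w| .
\]
The function $\mu$ is continuous and $\mu(R_1)\le\eps$. If $(r,t)\in D_b$, then $T(r,t)\subset D_b$. On this triangle $|\tau|\le\rho\le2r$, the variable $\tau$ has one sign, and $|G|\le\mu(b)^p\rho^{\alpha-2}$. Thus \eqref{dalembert} gives
\[
 |w(r,t)|\le\eps r^\alpha+\frac{\mu(b)^p}{2}\int_0^{2r}\rho^{\alpha-1}\,d\rho\le\Big(\eps+\frac{\mu(b)^p}{\alpha}\Big)r^\alpha .
\]
So $\mu\le\eps+\mu^p/\alpha$, and $\mu$ never reaches the value $2\eps$. In other words, $|w|\le2\eps r^\alpha$ for $r\ge|t|+R_1$.

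For an arbitrary $(r,t)\in\Omega$, apply this bound at $(r+R_1,t)$ and integrate $w_r$ from $r$ to $r+R_1$. By \eqref{energy},
\[
 |w(r,t)|\le2\eps(r+R_1)^\alpha+\big(R_1\sup e\big)^{1/2}.
\]
The lemma follows because $\eps$ is arbitrarily small.
\end{proof}

\begin{lemma}\label{characteristics}
The function $w$ is $C^1$ in $\Omega$, and
\begin{equation}\label{char}
 (w_r\pm w_t)(r,t)=\int_0^\infty G(r+s,t\mp s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=(ru_0)_r-ru_1$. Differentiating \eqref{dalembert}, we obtain
\[
 (w_r-w_t)(\sigma+t,t)=\psi(\sigma)-\int_0^tG(\sigma+\tau,\tau)\,d\tau
\]
for every $t$ and almost every $\sigma$ with $(\sigma+t,t)\in\Omega$. Let $t\to+\infty$. The left side tends to $0$ in $L^2(R,\infty)$ by \eqref{energy}. The integral converges uniformly in $\sigma>R$, because $|G|\lesssim r^{\alpha-2}$ by Lemma \ref{decay}. Hence $\psi(\sigma)=\int_0^\infty G(\sigma+\tau,\tau)\,d\tau$.

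Substituting this back gives \eqref{char} with the lower signs. Time reversal gives the upper signs. The right sides of \eqref{char} are continuous, so $w\in C^1(\Omega)$.
\end{proof}

Each $W_C$ also satisfies \eqref{char} for $r>R_C$, with its own nonlinearity in place of $G$. To see this, integrate \eqref{z ode} from $r$ to infinity and use $W_C'(+\infty)=0$.

\subsection{Coincidence of non-radiative solutions}

Two small solutions of \eqref{char} that agree at one point agree everywhere.

\begin{proposition}\label{coincidence}
Let $R\le a<r_0$, and let $\delta>0$ satisfy $6p\delta^{p-1}<1$. Suppose that $w,\tilde w$ are $C^1$ solutions of \eqref{char} in $\Omega\cap\{r>a\}$, bounded on $\Omega\cap\{a'\le r\le r_0\}$ for every $a'>a$. If
\[
 |w|,\,|\tilde w|\le\delta r^\alpha\quad\text{for }r\ge r_0,\qquad\text{and}\qquad w(r_0,0)=\tilde w(r_0,0),
\]
then $w=\tilde w$ in $\Omega\cap\{r>a\}$.
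\end{proposition}

\begin{proof}
Set $h=w-\tilde w$ and
\[
 H(r)=\sup_{|t|<r-R}|h(r,t)|,\qquad K(r)=p\,r^{1-p}\sup_{|t|<r-R}\max\{|w|,|\tilde w|\}^{p-1}.
\]
The two nonlinearities differ by at most $KH$, and the rays in \eqref{char} stay in $\Omega$. Subtracting the identities \eqref{char} therefore yields
\begin{equation}\label{key}
 |h_r(r,t)|,\ |h_t(r,t)|\le\int_r^\infty K(\rho)H(\rho)\,d\rho .
\end{equation}

\emph{The region $r\ge r_0$.} Here $K\le\eta r^{-2}$ with $\eta=p\delta^{p-1}$. The number $N=\sup_{r\ge r_0}r^{-1/2}H(r)$ is finite since $\alpha<1/2$. By \eqref{key}, $|h_r|$ and $|h_t|$ are at most $2\eta Nr^{-1/2}$. Integrate from $(r_0,0)$, where $h=0$, to $(r,0)$, and from there to $(r,t)$. As $|t|<r$, we get
\[
 |h(r,t)|\le4\eta Nr^{1/2}+2\eta Nr^{1/2}.
\]
Thus $N\le6\eta N$, which means that $N=0$.

\emph{The region $a<r<r_0$.} The segment from $(r,t)$ to $(r_0,t)$ lies in $\Omega$, and $H=0$ on $[r_0,\infty)$. Integrating \eqref{key} along this segment gives
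\[
 H(r)\le r_0\int_r^{r_0}K(\rho)H(\rho)\,d\rho .
\]
Both $K$ and $H$ are bounded on $[a',r_0]$ for every $a'>a$, so $H=0$ by Gronwall's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main 2}}

Choose $r_1>R_\pm$ so that $1/2\le z\le2$ on $[r_1,\infty)$. Fix $\eps>0$ with $6p(2\eps)^{p-1}<1$ and $\eps^{-1/\alpha}\ge r_1$. By Lemma \ref{decay} there is $r_0>R$ such that
\[
 |w|\le\tfrac12\eps r^\alpha\qquad\text{in }\Omega\cap\{r\ge r_0\}.
\]
If $0<|C|\le\eps r_0^\alpha$, then $r_0/|C|^{1/\alpha}\ge r_1$. Consequently $R_C<r_0$, and $1/2\le W_C(r)/C\le2$ for $r\ge r_0$. The map $C\mapsto W_C(r_0)$ is therefore continuous on $|C|\le\eps r_0^\alpha$, and it takes every value of modulus at most $\frac12\eps r_0^\alpha$. Pick $C$ in this range with
\[
 W_C(r_0)=w(r_0,0).
\]
Then $|W_C|\le2\eps r^\alpha$ for $r\ge r_0$. Proposition \ref{coincidence}, applied with $\delta=2\eps$ and $a=\max\{R,R_C\}$, shows that $w=W_C$ in $\Omega\cap\{r>a\}$.

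It remains to check that $R_C<R$. This is trivial if $\zeta=1$ or $C=0$. Otherwise $|W_C(r)|\to\infty$ as $r\downarrow R_C$, whereas $w(\cdot,0)$ is bounded on $[R,r_0]$, so $R_C\ge R$ is impossible. Hence $w=W_C$ in all of $\Omega$. For $\zeta=-1$, the inequality $R_C<R$ is the asserted bound on $|C|$. \qed

\begin{remark}
The Sobolev assumption was used only to obtain $\sup_{|t|<r-R}|w_L(r,t)|=o(r^\alpha)$. Theorem \ref{main 2} thus holds for all radial data in $\mathcal H_R$ with this property. One cannot replace $o$ by $O$, since the solution of Section 3 has $w_L=\frac12f'(0)\int_{r-t}^{r+t}\rho^{-\beta}d\rho=O(r^\alpha)$.
\end{remark}

\section{Appendix A: Ordinary Differential Equations}

We prove Proposition \ref{profile}. Write $\omega(y)=1-y^2$ and $\Phi(f)=\beta(1-\beta)f+|f|^{p-1}f$, so that \eqref{f ode} reads $-(\omega^\beta f')'=\omega^{\beta-1}\Phi(f)$. We shall use twice the bound
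\begin{equation}\label{weight}
 \int_y^1\omega^{\beta-1}\,dx\le\int_y^1(1-x)^{\beta-1}\,dx\le\frac{\omega(y)^\beta}{\beta},\qquad 0\le y<1 .
\end{equation}

\paragraph{Minimization} Let $X$ be the Hilbert space of absolutely continuous functions on $[0,1]$ with $f(0)=0$ and $\|f\|^2:=\int_0^1\omega^\beta f'^2<\infty$. For $y<x$ we have
\[
 |f(x)-f(y)|^2\le\|f\|^2\int_y^x\omega^{-\beta}.
\]
Since $\beta<1$, the Arzel\`a--Ascoli theorem shows that $X$ embeds compactly in $C[0,1]$. The same inequality with $y=0$, together with Fubini's theorem and \eqref{weight}, gives $\int_0^1\omega^{\beta-1}f^2\le\|f\|^2/\beta$. Hence
\[
 Q(f):=\|f\|^2-\beta(1-\beta)\int_0^1\omega^{\beta-1}f^2\ge\beta\|f\|^2 .
\]
Minimize $Q$ under the constraint $\int_0^1\omega^{\beta-1}|f|^{p+1}=1$. A minimizing sequence is bounded in $X$, so a subsequence converges weakly in $X$ and uniformly. Its limit is a minimizer, and the minimum $m$ is positive. Multiplying the minimizer by $m^{1/(p-1)}$, we obtain a nonzero $f\in X$ with
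\[
 \int_0^1\omega^\beta f'\varphi'=\int_0^1\omega^{\beta-1}\Phi(f)\varphi\qquad\text{for all }\varphi\in X.
\]

\paragraph{Behaviour at the endpoints} Insert $\varphi(x)=\int_0^x\varphi'$, where $\varphi'\in L^\infty$ is arbitrary. By Fubini's theorem,
\[
 \omega(y)^\beta f'(y)=\int_y^1\omega^{\beta-1}\Phi(f)\,dx .
\]
Thus $f\in C^2[0,1)$ solves \eqref{f ode}, and $|f'|\le\beta^{-1}\max|\Phi(f)|$ by \eqref{weight}. Since $f(0)=0$, the equation gives $f''(0)=0$, so the odd extension of $f$ is a $C^2$ solution on $(-1,1)$. Finally, $f'(0)\neq0$, for otherwise $f\equiv0$ by uniqueness for the initial value problem. \qed

\section{Appendix B: Elliptic Equation}

We prove Proposition \ref{stationary}.

\paragraph{Solution near infinity} A solution of \eqref{z ode} tends to $1$ if and only if it is a bounded solution, near infinity, of
\begin{equation}\label{z integral}
 z(r)=1-\zeta\int_r^\infty(\rho-r)\rho^{1-p}|z|^{p-1}z\,d\rho .
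\end{equation}
Since $p>3$, the right side is a contraction on $\{z\in C[b,\infty):|z-1|\le1/2\}$ for every large $b$. This gives existence, uniqueness and the stated asymptotics. Continue $z$ to its maximal interval $(R_\pm,\infty)$, on which \eqref{z integral} remains valid. Smoothness will follow from positivity.

Both cases are settled by the Pohozaev function
\[
 P=rz'^2-zz'+\frac{2\zeta}{p+1}r^{2-p}|z|^{p+1},\qquad P'=\zeta\,\frac{5-p}{p+1}\,r^{1-p}|z|^{p+1}.
\]
As $P(+\infty)=0$, the function $\zeta P$ is negative and nondecreasing.

\paragraph{Focusing case} From $P<0$ we get $rz'^2<zz'$. So $z$ has no zero, and $0<rz'<z<1$. These bounds exclude blow-up, whence $R_+=0$. For $r\le1$ we have $zz'\ge-P(1)>0$, so $z^2\gtrsim r$. It follows that $\int_0^1(z/r)^6r^2\,dr=\infty$, which proves (a).

\paragraph{Defocusing case} By \eqref{z integral}, $z$ cannot have a largest zero. Hence it is positive, and then $z>1$ and $z'<0$. Suppose that $R_-=0$, and put $q=-rz'/z>0$. For $r\le1$, the inequality $P>0$ gives
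\[
 q^2+q>\frac{2}{p+1}r^{3-p}z^{p-1}\ge\frac{2}{p+1}z^{p-1}.
\]
Since $z>1$, this implies $q\gtrsim z^{(p-1)/2}$, that is, $\big(z^{-(p-1)/2}\big)'\gtrsim1/r$ on $(0,1]$. This is absurd, because $0<z^{-(p-1)/2}<1$. Therefore $R_->0$.

If $z$ were bounded near $R_-$, then $z''$ and $z'$ would be bounded too, and $z$ could be continued further. Being monotone, $z$ must tend to $+\infty$ as $r\downarrow R_-$. This proves (b). \qed

\end{document}
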